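# A short proof of well-posedness for HJB equations of equilibrium type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Pun studied parabolic equations coupled through the space-time diagonal of their second derivatives. They proved global well-posedness in the linear case and local well-posedness in the fully nonlinear case. We derive both theorems, and their continuation criterion, from the classical Schauder theorem for one scalar equation. The main step is to average the solution near the diagonal. The proof uses no fundamental solutions and no parabolic systems, and it works under weaker hypotheses.

## 1. Introduction

Fix $T>0$ and $\alpha\in(0,1)$, and let $P=[0,T]\times\mathbb R^d$. We regard $u(t,s,x,y)$ as a *family* of functions $u^p(z)$ of $z=(s,y)$, indexed by $p=(t,x)\in P$. With $D=D_y$, put
$$Jv=(v,Dv,D^2v)\in E:=\mathbb R\times\mathbb R^d\times\mathbb R^{d\times d},\qquad h^\Delta(z)=h^z(z),\qquad \mathcal Ju=\big(Ju,(Ju)^\Delta\big).$$
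In $(Ju)^\Delta$ one differentiates first and then sets $p=z$. We study the initial value problems for
$$u_s=F\big(p,z,Ju,(Ju)^\Delta\big)\tag{N}$$
and for its linear case
$$u_s=A\cdot Ju+B\cdot(Ju)^\Delta+f.\tag{L}$$
Equation (N) includes the equilibrium HJB equation of time-inconsistent stochastic control. When the diffusion is controlled, the diagonal term has the same order as the equation and is not small.

### Previous results

Yong [14] and Wei, Yong and Yu [13] proved well-posedness for uncontrolled diffusion, where the diagonal terms have lower order. Björk, Khapko and Murgoci [1] listed general existence and uniqueness as open. Lei and Pun treated second-order diagonal terms without the parameter $x$ in [7, 8]. In [9] they gave another proof for that nonlinear problem, based on the linear theory of [8].

The general theorems are due to Lei and Pun [6], and theirs is the only proof I know. Among recent works, [11, 12] keep the diffusion uncontrolled, and [2] assumes that a classical solution is given. The proof in [6] has three main parts:

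1. The equation is differentiated in $(t,x)$ to obtain parabolic systems. The diagonal terms are written as path integrals, and eight quantities are estimated through fundamental solutions (Appendix A there).
2. An auxiliary nonlocal problem is solved by a conservative vector field argument, to start the method of continuity.
3. Twelve further estimates give the nonlinear contraction (Appendix B there).

### What is new

On the diagonal, (L) reads
$$(u_s)^\Delta=(A+B)^\Delta\cdot(Ju)^\Delta+f^\Delta .$$
This would be an ordinary parabolic equation if $(u_s)^\Delta=V_s$ and $(Ju)^\Delta=JV$ for a single function $V$. The choice $V=u^\Delta$ fails, because differentiating it also differentiates the parameter. We show that the average of $u^{(0,x)}(s,y)$ over $x$ near $y$ works for short times, with errors that can be absorbed.

This observation (Lemma 3) replaces part 1. Part 2 disappears, since we deform to $B=0$. Part 3 becomes one product inequality. Derivatives in $(t,x)$ are recovered at the end by difference quotients.

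The argument also improves the results of [6]:

- Existence and uniqueness need only Hölder dependence on $(t,x)$.
- The conclusions of [6] hold without its assumptions on third derivatives of $F$.
- The second ellipticity condition is needed only on the diagonal. For equilibrium HJB equations it then follows from the first.
- Continuation needs a bound of order $2+\alpha$, rather than $2+\alpha+\epsilon$.

The averaging is a variant of the classical freezing of coefficients with a partition of unity. The diagonal $u^\Delta$ already appears as an unknown in [1]. As in [6], we use the method of continuity and the linearization scheme found in Lunardi [10, Chapter 8]. The weighted-space extension and the quasilinear and financial applications in [6] are not treated here.

## 2. Statements

### Spaces

Give $P$ the metric $\varrho(z,z')=\min\{1,|s-s'|^{1/2}+|y-y'|\}$. For functions with values in a Banach space, the $C^\alpha$ norm is the supremum norm plus the $\alpha$-Hölder seminorm for $\varrho$.

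Let $Q=[s_0,s_0+\delta]\times\mathbb R^d\subset P$ be a slab. Write $|\cdot|_0$ and $|\cdot|_\alpha$ for the supremum and $C^\alpha$ norms on $Q$. The usual parabolic space $C^{2+\alpha}(Q)$ has the norm
$$|v|_{2+\alpha}=|Jv|_\alpha+|v_s|_\alpha+\sup_{y,\ s\ne s'}\frac{|Dv(s,y)-Dv(s',y)|}{|s-s'|^{(1+\alpha)/2}}.$$
These norms are equivalent to those of [5, 6], uniformly in $\delta$. Our spaces of families are
$$X=C^\alpha\big(P;C^{2+\alpha}(Q)\big),\qquad Y=C^\alpha\big(P;C^\alpha(Q)\big).$$
The parameter always ranges over all of $P$. We use the same notation for vector-valued families.

The subspaces $X_0$ and $Y_0$ consist of the families that vanish at $s=s_0$. A function of $z$ alone is regarded as a constant family. An *initial datum* is an element $g\in X$ that does not depend on $s$.

For $l\in\{\alpha,2+\alpha\}$, let $\Omega^l$ consist of the families for which $h_t,h_x,h_{xx}$ exist pointwise and
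$$\|h\|_{\Omega^l}=\sup_{p\in P}\big|(h,h_t,h_x,h_{xx})^p\big|_l<\infty .$$
For $Q=P$ these are the spaces $\Omega^{(l)}_{[0,T]}$ of [6]. A difference quotient is an average of the corresponding derivative. So the difference quotients of $h$ in $t$ and $x_j$, and of $h_x$ in $x_j$, have $C^l$ norm at most $C\|h\|_{\Omega^l}$. In particular, $\Omega^{2+\alpha}\subset X$ and $\Omega^\alpha\subset Y$ continuously.

Fix $\lambda>0$. An $E$-valued function is *elliptic* if its matrix component $(a^{ij})$ satisfies $\sum a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ everywhere, for all $\xi\in\mathbb R^d$.

### The linear equation

**Theorem 1.** *Let $A,B\in Y$, and suppose that $A$ and $(A+B)^\Delta$ are elliptic.*

*(a) For every $f\in Y$ and every initial datum $g$, equation (L) has a unique solution $u\in X$ with $u|_{s_0}=g$. It satisfies*
$$\|u\|_X\le C\big(\|f\|_Y+\|g\|_X\big),$$
*where $C$ depends only on $d,\alpha,\lambda,T$ and a bound for the norms of $A$ and $B$. The slab $Q$ is arbitrary, and may be all of $P$.*

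*(b) The same holds with $X,Y$ replaced throughout by $\Omega^{2+\alpha},\Omega^\alpha$.*

### The nonlinear equation

Let $\mathcal O\subset E^2$ be open and convex, and let $F(p,z,q,w)$ be defined on $P\times P\times\mathcal O$. Let $\mathcal H$ be the space of bounded functions $\Gamma$ on $P\times\mathcal O$ such that
$$|\Gamma(z,\zeta)-\Gamma(z',\zeta')|\le L\big(\varrho(z,z')^\alpha+|\zeta-\zeta'|\big)$$
for some $L$. Its norm is $\sup|\Gamma|$ plus the least such $L$. Write $G^p=G(p,\cdot,\cdot,\cdot)$, and call $G$ *$\mathcal H$-bounded* if $\sup_p\|G^p\|_{\mathcal H}<\infty$. The hypotheses are as follows.

- **(F1)** $F_q$ is elliptic, and $F_q+F_w$ is elliptic at the points of the form $(z,z,q,q)$.
- **(F2)** For each $G\in\{F,F_q,F_w\}$, the map $p\mapsto G^p$ belongs to $C^\alpha(P;\mathcal H)$, and $G_q$ exists and is $\mathcal H$-bounded.
- **(F3)** $F_t$, $F_x$, $(F_x)_x$, $(F_x)_q$ and $(F_q)_x$ exist and are $\mathcal H$-bounded.

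Call $u\in X$ *admissible* if $\mathcal Ju$ takes values in $\mathcal O$. A solution of (N) means an admissible $u\in X$ satisfying the equation. Put
$$m_u(s)=\big\|u|_s\big\|_X+\frac1{\operatorname{dist}\big(\{\mathcal Ju^p(s,y):p\in P,\ y\in\mathbb R^d\},\ E^2\setminus\mathcal O\big)} .$$

**Theorem 2.** *Assume (F1) and (F2). Let $g$ be an initial datum with $m_g(0)<\infty$.*

*(a) Existence. For some $\delta>0$, equation (N) has a solution on $0\le s\le\delta$ with $u|_0=g$.*

*(b) Uniqueness and stability. Two solutions on the same slab, with data $g$ and $\tilde g$, satisfy $\|u-\tilde u\|_X\le C\|g-\tilde g\|_X$. The constant depends on the solutions only through their norms in $X$.*

*(c) Continuation. Either the solution extends to $0\le s\le T$, or its maximal interval is $[0,\tau)$ for some $\tau\le T$ and $m_u(s)\to\infty$ as $s\uparrow\tau$.*

*(d) Regularity. If (F3) holds and $g\in\Omega^{2+\alpha}$, then $u\in\Omega^{2+\alpha}$ on every slab on which it exists.*

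### Recovering the theorems of Lei and Pun

Theorem 1(b) contains the Schauder estimate and the linear well-posedness results of [6, Theorems 3.1–3.3]. Our sign for $B$ is that of the expanded equation used in their proofs.

In [6, Theorem 4.1], $\mathcal O$ is a ball, $g\in\Omega^{2+\alpha}$, and $\mathcal Jg$ takes values in the concentric ball of half the radius. Both $F_q$ and $F_q+F_w$ are assumed elliptic everywhere. The functions
$$F,\ F_t,\ F_x,\ F_q,\ F_w,\ F_{tq},\ F_{tw},\ F_{xx},\ F_{xq},\ F_{xw},\ F_{qq},\ F_{qw}$$
(mixed derivatives in either order), and certain third derivatives, are assumed $\mathcal H$-bounded. The conclusion is that, for some $\delta>0$, there is a unique solution in $\Omega^{(2+\alpha)}_{[0,\delta]}$, where both $t$ and $s$ range over $[0,\delta]$.

These assumptions give $m_g(0)<\infty$, (F1) and (F3) directly. They also make $G,G_t,G_x,G_q$ $\mathcal H$-bounded for $G=F,F_q,F_w$, so (F2) follows from the mean value theorem. Parts (a) and (d), restricted to $t\le\delta$, give their existence statement. Part (b), with $T$ replaced by $\delta$, gives their uniqueness statement.

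Finally, suppose the solution stays bounded in $\Omega^{2+\alpha}$ for $s<\tau$, with $t$ ranging over $[0,T]$ as in the proof of [6, Theorem 4.2]. Then $\mathcal Ju|_s$ converges uniformly as $s\uparrow\tau$. By (c), either the solution is global or the range of this limit has distance zero from $\partial\mathcal O$. This is their continuation theorem, without the extra $\epsilon$ of regularity.

**Equilibrium HJB equations.** After time reversal, these have $F(p,z,q,w)=H(p,z,\psi(z,w),q)$, where the control $\psi(z,w)$ minimizes $H(z,z,\cdot,w)$. Hence $w\mapsto F(z,z,q,w)$ has a minimum at $w=q$, and $F_w(z,z,q,q)=0$. Thus (F1) asks only that the diffusion matrix under the control $\psi$ be uniformly positive definite. This is the usual envelope argument. A related cancellation is used for discrete games in [2].

## 3. Tools

We use two textbook results, both also used in [6].

**(S) Schauder's theorem** ([5, Theorem IV.5.1]; see also [4, Chapter 9]). Let $a\in C^\alpha(Q;E)$ be elliptic, $f\in C^\alpha(Q)$ and $g\in C^{2+\alpha}(\mathbb R^d)$. The scalar problem
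$$v_s=a\cdot Jv+f,\qquad v|_{s_0}=g$$
has a unique solution in $C^{2+\alpha}(Q)$, and $|v|_{2+\alpha}\le C(|f|_\alpha+|g|_{2+\alpha})$. The constant depends only on $d,\alpha,\lambda,T$ and a bound for $|a|_\alpha$. It does not depend on $\delta$, since $a$ and $f$ can be extended, constant in time, to a slab of length $T$.

**The method of continuity** ([3, Theorem 5.2]). Let $L_0,L_1$ be bounded linear maps between two Banach spaces, and let $L_\theta=(1-\theta)L_0+\theta L_1$. If $\|u\|\le C\|L_\theta u\|$ for all $u$ and all $\theta\in[0,1]$, and $L_0$ is onto, then $L_1$ is onto.

We also need some elementary inequalities. Changing the variable and the parameter one at a time gives
$$|k^\Delta|_\alpha\le2\sup_{p\in Q}|k^p|_\alpha+\sup_{p\ne p'\in Q}\frac{|k^p-k^{p'}|_0}{\varrho(p,p')^\alpha}\le2\|k\|_Y.\tag1$$
In particular $\|\mathcal Ju\|_Y\le3\|u\|_X$. The product rule for differences gives $\|ab\|_Y\le\|a\|_Y\|b\|_Y$.

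For $\delta\le1$, vanishing at the initial time gains a small factor:
$$|a|_0\le\delta^{\alpha/2}|a|_\alpha\qquad\text{if }a|_{s_0}=0,\tag2$$
$$\|ab\|_Y\le2\delta^{\alpha/2}\|a\|_Y\|b\|_Y\qquad\text{if }a,b\in Y_0,\tag3$$
$$\|u\|_Y+\|Du\|_Y\le C\delta^{\alpha/2}\|u\|_X\qquad\text{if }u\in X_0.\tag4$$

Inequality (2) is immediate. A bounded linear or bilinear map acts on $C^\alpha(P;\cdot)$ with the same bound, so it suffices to prove (3) and (4) for single functions. For (3), combine (2) with $|ab|_\alpha\le|a|_0|b|_\alpha+|a|_\alpha|b|_0$.

For (4), let $v|_{s_0}=0$ and $|v|_{2+\alpha}=1$. By (2), $|Jv|_0\le\delta^{\alpha/2}$. This bounds $v$, $Dv$ and their Lipschitz constants in $y$. Their increments in time are at most $|s-s'|^{(1+\alpha)/2}\le\delta^{\alpha/2}|s-s'|^{\alpha/2}$, and (4) follows.

Integrals over auxiliary variables below are taken pointwise. Their norms are estimated by the triangle inequality.

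## 4. Averaging near the diagonal

Let $\delta\le1$ and put $r=\delta^{\alpha/6}$, so that
$$\sqrt\delta\le r\le1,\qquad r^{-2}\delta^{\alpha/2}=r.$$
Fix a smooth $\phi\ge0$, supported in the unit ball of $\mathbb R^d$, with $\int\phi=1$. For a family $h$, define a single function on $Q$ by
$$Mh(s,y)=\int h^{(s_0,\,y-r\xi)}(s,y)\,\phi(\xi)\,d\xi=\int h^{(s_0,x)}(s,y)\,r^{-d}\phi\Big(\frac{y-x}r\Big)\,dx .$$
The second formula can be differentiated in $(s,y)$ without differentiating the parameter. It shows that for $u\in X_0$ we have $Mu\in C^{2+\alpha}(Q)$, $Mu|_{s_0}=0$ and $(Mu)_s=M(u_s)$.

**Lemma 3.** *We have $|Mh|_\alpha\le2\|h\|_Y$ for $h\in Y$. Moreover, with $C$ independent of $\delta$,*
$$|Mh-h^\Delta|_\alpha\le6r^\alpha\|h\|_Y\qquad(h\in Y_0),\tag5$$
$$|JMu-(Ju)^\Delta|_\alpha\le Cr^\alpha\|u\|_X\qquad(u\in X_0).\tag6$$

*Proof.* For $|\xi|\le1$, define a family $h_\xi$ by $h_\xi^{(t,x)}=h^{(s_0,x-r\xi)}$. The map $(t,x)\mapsto(s_0,x-r\xi)$ does not increase $\varrho$, so $\|h_\xi\|_Y\le\|h\|_Y$. Since
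$$Mh=\int(h_\xi)^\Delta\,\phi(\xi)\,d\xi,$$
the first claim follows from (1).

Now let $h\in Y_0$ and $k=h_\xi-h$. The same map moves each point of $Q$ a distance at most $\sqrt\delta+r\le2r$. Hence
$$|k^p|_\alpha\le2r^\alpha\|h\|_Y\qquad(p\in Q).$$
Since $k\in Y_0$ and $\|k\|_Y\le2\|h\|_Y$, inequality (2) gives
$$|k^p-k^{p'}|_0\le\delta^{\alpha/2}|k^p-k^{p'}|_\alpha\le2r^\alpha\|h\|_Y\,\varrho(p,p')^\alpha .$$
By (1), $|k^\Delta|_\alpha\le6r^\alpha\|h\|_Y$. Integrating against $\phi$ proves (5).

For (6), apply Leibniz's rule to the second formula for $Mu$. The difference $JMu-M(Ju)$ consists of the terms in which one or two derivatives fall on the kernel. Each is $r^{-1}$ or $r^{-2}$ times an average of $u$ or of a component of $Du$, with $\phi$ replaced by one of its derivatives. The argument for the first claim, followed by (4), gives
$$|JMu-M(Ju)|_\alpha\le Cr^{-2}\big(\|u\|_Y+\|Du\|_Y\big)\le Cr\|u\|_X .$$
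Add (5) with $h=Ju$, and use $r\le r^\alpha$. ∎

## 5. Proof of Theorem 1(a)

Constants in this section depend only on the quantities listed in the theorem.

**Step 1: the case $B=0$, $g=0$.** For each $p$, solve for $u^p$ by (S). This gives $|u^p|_{2+\alpha}\le C\|f\|_Y$. The difference $v=u^p-u^{p'}$ has zero initial value and solves
$$v_s=A^p\cdot Jv+(A^p-A^{p'})\cdot Ju^{p'}+f^p-f^{p'}.$$
By (S) again, $|v|_{2+\alpha}\le C\varrho(p,p')^\alpha\|f\|_Y$. So there is a unique solution $u\in X_0$, and $\|u\|_X\le C\|f\|_Y$.

**Step 2: the a priori estimate.** Let $\delta\le1$, let $u\in X_0$ solve (L), and put $w=(Ju)^\Delta$. Step 1, with source $B\cdot w+f$, gives
$$\|u\|_X\le C\big(|w|_\alpha+\|f\|_Y\big).\tag7$$
Put $c=(A+B)^\Delta$ and $h=A\cdot Ju+B\cdot w$. Then
$$u_s=h+f,\qquad h\in Y_0,\qquad \|h\|_Y\le C\|u\|_X,\qquad h^\Delta=c\cdot w .$$
Therefore $V=Mu$ has zero initial value and solves the scalar equation
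$$V_s-c\cdot JV=Mf+(Mh-h^\Delta)+c\cdot(w-JV).$$
The coefficient $c$ is elliptic by assumption, and $|c|_\alpha\le C$ by (1). By Lemma 3, the right side has $C^\alpha$ norm at most $2\|f\|_Y+Cr^\alpha\|u\|_X$. Now (S) and (6) give
$$|w|_\alpha\le|JV|_\alpha+|w-JV|_\alpha\le C\|f\|_Y+Cr^\alpha\|u\|_X .$$
Insert this in (7). Since $r=\delta^{\alpha/6}$, the last term is absorbed whenever $\delta\le\delta_1$, for some $\delta_1>0$ depending only on the listed quantities. Thus
$$\|u\|_X\le C\|f\|_Y.\tag8$$

**Step 3: existence on a short slab.** Consider the bounded operators
$$L_\theta:X_0\to Y,\qquad L_\theta u=u_s-A\cdot Ju-\theta B\cdot(Ju)^\Delta,\qquad 0\le\theta\le1.$$
The coefficient $(A+\theta B)^\Delta=(1-\theta)A^\Delta+\theta c$ is elliptic. So for $\delta\le\delta_1$, estimate (8) holds for every $L_\theta$ with the same constant. By Step 1, $L_0$ is onto. Hence $L_1$ is bijective. A nonzero datum $g$ is handled by solving for $u-g$, which replaces $f$ by $f+A\cdot Jg+B\cdot(Jg)^\Delta$.

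**Step 4: an arbitrary slab.** Divide the slab into at most $1+T/\delta_1$ slabs of length at most $\delta_1$. Solve on them in turn, using each final value as the next datum. At each junction $Ju$ is continuous, and therefore so is $u_s$, by the equation. The pieces thus form an element of $X$. The estimate and uniqueness follow slab by slab. ∎

## 6. Proof of Theorem 2(a)–(c)

For admissible $u$, write $G[u]^p(z)=G(p,z,\mathcal Ju^p(z))$, and put $F'=(F_q,F_w)$. The definition of $\mathcal H$ gives
$$|\Gamma(\cdot,\zeta(\cdot))|_\alpha\le\|\Gamma\|_{\mathcal H}(1+|\zeta|_\alpha)\qquad\text{for }\zeta:Q\to\mathcal O.\tag9$$
Since $w=(Ju)^\Delta$ does not depend on $p$ and $\mathcal O$ is convex,
$$\begin{aligned}G[u]^{p'}-G[u]^p={}&\Big(\int_0^1G_q^p\big(\cdot,(1-\theta)Ju^p+\theta Ju^{p'},w\big)\,d\theta\Big)\cdot J(u^{p'}-u^p)\\&+(G^{p'}-G^p)(\cdot,Ju^{p'},w).\end{aligned}\tag{10}$$
By (9), (10) and (F2),
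$$\|F[u]\|_Y+\|F'[u]\|_Y\le K(\|u\|_X),\qquad\text{where }K(R)=C(1+R)^2,\tag{11}$$
and $C$ does not depend on the slab.

Admissible families form a convex set. For two of them,
$$F[u]-F[\tilde u]=F'[u,\tilde u]\cdot\mathcal J(u-\tilde u),\qquad F'[u,\tilde u]:=\int_0^1F'[\theta u+(1-\theta)\tilde u]\,d\theta.\tag{12}$$
The two components of $\mathcal J$ agree when $p=z$. So by (F1) and (11), the pair $(A,B)=F'[u,\tilde u]$ satisfies the hypotheses of Theorem 1. In particular, so does $F'[u]$.

**Uniqueness and stability.** By (12), the difference of two solutions solves (L) with these coefficients and $f=0$. Theorem 1(a) gives (b).

**Existence.** We start at any time $s_0<T$ from a datum with $m_g(s_0)\le m$, where $m\ge1$. We show that a solution exists whenever $\delta\le\min\{\delta_0,T-s_0\}$, where $\delta_0>0$ depends on $g$ and $s_0$ only through $m$.

Let $C_0$ be the constant of Theorem 1(a) for coefficients of norm at most $K(m)$. Put $R=2C_0K(m)$, and choose $\delta_0\in(0,1]$ so that
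$$3(m+R)\delta_0^{\alpha/2}<\frac1m,\qquad12\,C_0K(m+R)\,\delta_0^{\alpha/2}\le\frac12 .$$

Let $v\in X_0$ with $\|v\|_X\le R$. Then $\mathcal J(g+v)$ differs from its value at time $s_0$ by at most $3(m+R)\delta^{\alpha/2}<1/m$. So $g+v$ is admissible. By Theorem 1(a), we may define $\Phi(v)=U\in X_0$ by
$$U_s-F'[g]\cdot\mathcal JU=F[g+v]-F'[g]\cdot\mathcal Jv .$$
By (11), $\|\Phi(0)\|_X\le R/2$. By (12), the right sides for $v$ and $\tilde v$ differ by
$$\big(F'[g+v,g+\tilde v]-F'[g]\big)\cdot\mathcal J(v-\tilde v).$$
Both factors belong to $Y_0$. Their norms are at most $2K(m+R)$ and $3\|v-\tilde v\|_X$. Hence (3) gives
$$\|\Phi(v)-\Phi(\tilde v)\|_X\le12\,C_0K(m+R)\,\delta^{\alpha/2}\|v-\tilde v\|_X\le\tfrac12\|v-\tilde v\|_X .$$
Thus $\Phi$ maps the closed ball of radius $R$ in $X_0$ into itself and is a contraction. If $v$ is its fixed point, $u=g+v$ solves (N). This proves (a).

**Continuation.** Let $\tau$ be the supremum of the existence times. By (b), the solutions agree on their common domains. Suppose that $m_u(s_n)\le m$ for some $m\ge1$ along a sequence $s_n\uparrow\tau$. Restart at $s_n$ and join the solutions as in Step 4 of Section 5. This gives a solution up to time $\min\{s_n+\delta_0,T\}$. For large $n$ we have $s_n+\delta_0>\tau$, so this time must be $T$. This proves (c). ∎

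## 7. Derivatives in the parameter

Once $u$ is known, $(Ju)^\Delta$ is a fixed function of $z$. What remains is the usual difference quotient argument for a local equation with a parameter. We use the following consequence of (S).

**(S′)** Suppose that $a_n,f_n,g_n$ are bounded in the spaces of (S) and converge pointwise, and that each $a_n$ is elliptic. Then the solutions $v_n$ are bounded in $C^{2+\alpha}(Q)$, and $Jv_n\to Jv$ locally uniformly, where $v$ solves the limit problem.

Indeed, (S) gives the bound. By Arzelà–Ascoli, every subsequence has a further subsequence along which $Jv_n$ and $\partial_sv_n$ converge locally uniformly. The limit lies in $C^{2+\alpha}(Q)$ and solves the limit problem, so uniqueness in (S) identifies it.

**Proof of Theorem 2(d).** Fix $p$ and a coordinate direction $e$ of the parameter. For $p'=p+\varepsilon e\in P$, write $\nabla_\varepsilon k=(k^{p'}-k^p)/\varepsilon$. Dividing (10) by $\varepsilon$ gives
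$$\nabla_\varepsilon(G[u])=a_\varepsilon\cdot J\nabla_\varepsilon u+b_\varepsilon,\qquad b_\varepsilon=(\nabla_\varepsilon G)(\cdot,Ju^{p'},w),\tag{13}$$
where $a_\varepsilon$ is the integral in (10).

Suppose that $G_q$ and $\partial_eG$ are $\mathcal H$-bounded. By the mean value theorem, $\nabla_\varepsilon G$ is bounded in $\mathcal H$, and in particular is uniformly Lipschitz in $q$. By (9), $a_\varepsilon$ and $b_\varepsilon$ are bounded in $C^\alpha(Q)$. Since $u\in X$, we have $Ju^{p'}\to Ju^p$ uniformly. Therefore, pointwise as $\varepsilon\to0$,
$$a_\varepsilon\to G_q[u]^p,\qquad b_\varepsilon\to(\partial_eG)[u]^p .$$

*First derivatives.* Take $G=F$. By (13),
$$(\nabla_\varepsilon u)_s=a_\varepsilon\cdot J\nabla_\varepsilon u+b_\varepsilon,$$
and $a_\varepsilon$ is elliptic. The initial value $\nabla_\varepsilon g$ is bounded in $C^{2+\alpha}$ and converges pointwise. By (S′), $\nabla_\varepsilon u$ is bounded in $C^{2+\alpha}$, the derivative $\partial_eu^p$ exists, and $J\nabla_\varepsilon u\to J\partial_eu^p$. The family $v=\partial_eu$ is bounded in $C^{2+\alpha}$ and solves
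$$v_s=F_q[u]\cdot Jv+(\partial_eF)[u],\qquad v|_{s_0}=\partial_eg.\tag{14}$$

*Second derivatives.* Let $v=u_{x_i}$, and take difference quotients of (14) in the direction $x_j$:
$$(\nabla_\varepsilon v)_s=F_q[u]^{p'}\cdot J\nabla_\varepsilon v+\nabla_\varepsilon(F_q[u])\cdot Jv^p+\nabla_\varepsilon(F_{x_i}[u]).$$
By (F2) and (F3), the discussion of (13) applies to $G=F_q$ and $G=F_{x_i}$. Together with the previous paragraph, it shows that the last two terms are bounded in $C^\alpha$ and converge pointwise. The same is true of the elliptic coefficient $F_q[u]^{p'}$. The initial value $\nabla_\varepsilon g_{x_i}$ is bounded in $C^{2+\alpha}$ and converges pointwise. By (S′), $u_{x_ix_j}^p$ exists and is bounded in $C^{2+\alpha}$.

All these bounds are independent of $p$. They depend only on $d,\alpha,T$ and on bounds for $\|u\|_X$, $\|g\|_{\Omega^{2+\alpha}}$ and the constants in (F1)–(F3). Thus $u\in\Omega^{2+\alpha}$. ∎

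If the derivatives of $F$ and $g$ used here are also continuous in $p$, then so are $u_t,u_x,u_{xx}$. To see this, apply (S′) to their equations along any sequence $p_n\to p$.

**Proof of Theorem 1(b).** By linearity, assume $\|f\|_{\Omega^\alpha}+\|g\|_{\Omega^{2+\alpha}}\le1$. Part (a) gives a unique solution in $X$, with $\|u\|_X\le C$. Let $\mathcal O$ be the ball of radius $3C+1$ about the origin, so that $u$ is admissible. On this ball,
$$F(p,z,q,w)=A^p(z)\cdot q+B^p(z)\cdot w+f^p(z)$$
satisfies (F1)–(F3), with constants depending only on the quantities allowed in the theorem. The preceding proof gives $\|u\|_{\Omega^{2+\alpha}}\le C'$, with the same dependence. Rescaling gives the stated estimate. ∎
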